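\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtP}{{\mathfrak P}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Sd}{{\mathcal S}^{\diamond}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Specd}{\operatorname{Spec}^{\diamond}}
\newcommand{\betad}{\beta^{\diamond}}
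\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Spectral maps of branched coverings]{Spectral maps of semialgebraic
branched coverings via ordered values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Baro, Fernando and Gamboa
on the spectral maps of semialgebraic branched coverings, including the
formulas for the branching locus, the ramification set and the ramification
index. The proof rests on a counting formula, obtained by sorting the values
of a function along each fiber. We also show that for maximal spectra and for
rings of bounded functions the converse part of the theorem needs an extra
hypothesis, and we determine exactly the target spaces for which it does.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in semialgebraic geometry is which properties of a map
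can be read from the spectra of the rings of functions involved. A subset
$M\subset\R^m$ is \emph{semialgebraic} if it is a finite Boolean combination
of sets given by polynomial inequalities, and a \emph{semialgebraic map} is a
continuous map with semialgebraic graph. Let $\Ss(M)$ be the ring of
semialgebraic functions $M\to\R$ and $\Ss^*(M)$ the subring of the bounded
ones. The symbol $\Sd(M)$ stands for either ring, $\Specd(M)$ for its Zariski
spectrum and $\betad(M)$ for the subspace of maximal ideals. The sets
$\Dd(f):=\{\gtp:\ f\notin\gtp\}$ form a basis of $\Specd(M)$. Identifying
$x\in M$ with the ideal $\gtm_x$ of functions that vanish at $x$, we regard
$M$ as a dense subspace of both spectra, and
$\Dd(f)\cap M=D(f):=\{f\neq0\}$.

A semialgebraic map $\pi:M\to N$ makes $\Sd(M)$ an $\Sd(N)$-algebra via
$g\mapsto g\circ\pi$. Contraction of prime ideals extends $\pi$ to a
continuous map $\Specd(\pi):\Specd(M)\to\Specd(N)$. Each prime ideal of
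$\Sd(N)$ lies in only one maximal ideal (see Lemma \ref{sep}), and the
resulting retraction $\Specd(N)\to\betad(N)$ is continuous \cite{mo}.
Composing with it gives a second extension
$\betad(\pi):\betad(M)\to\betad(N)$.

Baro, Fernando and Gamboa \cite{bfg} introduced a notion of \emph{branched
covering} that makes sense for non-Hausdorff spaces such as $\Specd(M)$. It
comes with a \emph{branching locus} $\Bb_\pi$, a \emph{ramification set}
$\Rr_\pi$ and a \emph{ramification index} $b_\pi$, all recalled in
\S\ref{defs}. The purpose of this article is to give a simple proof of their
main result \cite[Thm.1.1]{bfg}, in the following form.

\begin{thm}[Spectral maps of branched coverings]\label{main}
For a semialgebraic map $\pi:M\to N$ consider the conditions:
\begin{itemize}
\item[(i)] $\pi$ is a branched covering.
\item[(ii)] $\Specd(\pi)$ is a branched covering.
\item[(iii)] $\betad(\pi)$ is a branched covering.
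\end{itemize}
Condition {\rm(i)} implies {\rm(ii)}, {\rm(iii)} and the equalities
\begin{align*}
\Bb_{\Specd(\pi)}&=\cl_{\Specd(M)}(\Bb_\pi),&
\Bb_{\betad(\pi)}&=\cl_{\betad(M)}(\Bb_\pi),\\
\Rr_{\Specd(\pi)}&=\cl_{\Specd(N)}(\Rr_\pi),&
\Rr_{\betad(\pi)}&=\cl_{\betad(N)}(\Rr_\pi).
\end{align*}
If $\pi$ is closed, the three conditions are equivalent. For arbitrary $\pi$
we have {\rm(i)}$\iff${\rm(ii)} in the $\Ss$-case and
{\rm(ii)}$\iff${\rm(iii)} in the $\Ss^*$-case.
\end{thm}

In \cite{bfg} the three conditions are stated to be equivalent for every
$\pi$. However, each implication not asserted in Theorem \ref{main} is false.

\begin{example}\label{ex}
Let $\pi:[0,1)\hookrightarrow[0,1]$ be the inclusion. It is not surjective,
so it is not a branched covering. A bounded semialgebraic function on $[0,1)$
has a limit at $1$, so $\Ss^*([0,1])\to\Ss^*([0,1))$ is an isomorphism. Thus,
$\Spec^*(\pi)$ and $\beta^*(\pi)$ are homeomorphisms, hence branched
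coverings. The same holds for $\beta(\pi)$. Indeed, for every $M$ there is a
homeomorphism $\beta(M)\to\beta^*(M)$ that fixes $M$ pointwise
\cite[Thm.3.5]{fg1}, and as these spaces are Hausdorff and $M$ is dense, such
homeomorphisms always identify $\beta(\pi)$ with $\beta^*(\pi)$. Finally,
$\Spec(\pi)$ is not a branched covering: it misses $\gtm_1$, because $1-t$ is
a unit of $\Ss([0,1))$.
\end{example}

The argument for (iii)$\Longrightarrow$(i) in \cite{bfg} invokes
\cite[Prop.3.11(v)]{bfg}, which presupposes (i). The defect is a small one:
we show in Appendix \ref{app} that the unrestricted equivalence holds for all
maps into $N$ exactly when $N$ has no endpoints.

The substance of the theorem lies in (i)$\Longrightarrow$(ii) and in the
formula for the branching locus. The proof in \cite{bfg}, the only one we
know of, takes the openness, closedness and finiteness of $\Specd(\pi)$ from
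work of Schwartz and of Fernando--Gamboa \cite{fg2}. It then uses going-down,
$z$-ideals, Hardt's triviality theorem, comparison theorems for the spectra
of subsets and a description of the one-point fibers. We need none of these
results. From semialgebraic geometry we use, outside Example \ref{ex} and the
Appendix, only the Tarski--Seidenberg theorem and the fact that a
semialgebraic set has finitely many connected components, which are
semialgebraic \cite[Ch.2]{bcr}.

Our tool is the following. Suppose that $\pi$ has $d$ sheets. For
$f\in\Sd(M)$ and $y\in N$ let
$$
f_1(y)\leq\cdots\leq f_d(y)
$$
be the values of $f$ on $\pi^{-1}(y)$, where each point $x$ is counted
$b_\pi(x)$ times. We call $f_1,\ldots,f_d$ the \emph{ordered values} of $f$.
They belong to $\Sd(N)$ and they govern the fibers of the spectral map.

\begin{thm}[Counting formula]\label{count}
Let $\pi:M\to N$ be a semialgebraic $d$-branched covering. Then
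$\Pi:=\Specd(\pi)$ is a $d$-branched covering, $b_\Pi$ extends $b_\pi$, and:
\begin{itemize}
\item[(i)] If $\Pi(\gtp)=\gtq$, then $\Sd(N)/\gtq\to\Sd(M)/\gtp$ is an
isomorphism.
\item[(ii)] For each $f\in\Sd(M)$ and each $\gtq\in\Specd(N)$,
$$
\sum_{\gtp\in\Pi^{-1}(\gtq),\ f\notin\gtp}b_\Pi(\gtp)
=\#\{j:\ f_j\notin\gtq\}.
$$
\item[(iii)] $\{b_\Pi>e\}=\cl_{\Specd(M)}(\{b_\pi>e\})$ for each integer
$e\geq0$.
\end{itemize}
\end{thm}

Statement (iii) is \cite[Rem.5.1]{bfg}, and several of our ingredients have
precedents. The weights of Section \ref{s2} are a version of the multiplicity
functions of Smith \cite{sm} and Dold \cite{d}. Symmetric functions of the
values on a fiber are classical for analytic coverings, and they give the
integrality of $\Sd(M)$ over $\Sd(N)$ in \cite[\S3]{bfg}; see Mulero \cite{mu}
for integrality in rings of continuous functions. The fiberwise supremum
$f_d$ is used in \cite{fg2}, and the ordered roots of a polynomial in
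\cite[\S13.3]{gj} and \cite[App.A]{bfg}. Lemma \ref{split} is an analogue, at
an arbitrary prime ideal, of the decomposition of a Frobenius
$d$-homomorphism into $d$ evaluations due to Buchstaber and Rees \cite{br}.
The simplification comes from reducing all the ordered values, rather than
their symmetric functions, modulo a prime ideal.

\medskip
\noindent{\bf The $\Ss$ and $\Ss^*$ cases.}
Both rings are treated by the same argument. They have to be distinguished
only in the converse implications for maps not known to be closed.

\section{Branched coverings}\label{s2}

In this section $X$ and $Y$ are arbitrary topological spaces. We characterize
branched coverings by a semicontinuity condition that can be tested on a
basis.

\subsection{Finite quasi-coverings and branched coverings}\label{defs}
We recall the definitions of \cite[\S2]{bfg}. A continuous map $\pi:X\to Y$
is \emph{separated} if distinct points of a fiber have disjoint
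neighborhoods. It is a \emph{finite quasi-covering} if in addition it is
open, closed, surjective and has finite fibers. In that case $\Bb_\pi$ is the
set of points at which $\pi$ is not a local homeomorphism (equivalently, not
locally injective) and $\Rr_\pi:=\pi(\Bb_\pi)$.

Let $\pi^{-1}(y)=\{x_1,\ldots,x_r\}$. An open neighborhood $V$ of $y$ is
\emph{distinguished}, with \emph{pieces} $U_1,\ldots,U_r$, if
$$
\pi^{-1}(V)=U_1\sqcup\cdots\sqcup U_r,\qquad U_i\text{ is open},\qquad
x_i\in U_i,\qquad\pi(U_i)=V.
$$
It is \emph{special} if moreover there are integers $b_i\geq1$ such that
$U_i$ has exactly $b_i$ points over each point of
$V\setminus\pi(U_i\cap\Bb_\pi)$. A \emph{branched covering} is a finite
quasi-covering such that $X\setminus\pi^{-1}(\Rr_\pi)$ is dense in $X$ and
each $y\in Y$ has a special neighborhood. Its ramification index is
$b_\pi(x_i):=b_i$; we will see that it is independent of the choices. It is a
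\emph{$d$-branched covering} if all fibers over $Y\setminus\Rr_\pi$ have $d$
points.

\subsection{Weights}
Let $\pi:X\to Y$ be a separated continuous surjection with finite fibers. For
$w:X\to\{1,2,\ldots\}$ and $W\subset X$ define a function on $Y$ by
$$
w[W](y):=\sum_{x\in W\cap\pi^{-1}(y)}w(x).
$$

\begin{defn}
The function $w$ is a \emph{weight} for $\pi$ if $w[X]$ is locally constant
and $w[W]$ is lower semicontinuous for all $W$ in some basis of open sets of
$X$. The latter means that $w[W]\geq w[W](y)$ near each $y\in Y$.
\end{defn}

\begin{prop}[Weight criterion]\label{crit}
A separated continuous surjection $\pi:X\to Y$ with finite fibers is a
branched covering if and only if it has a weight $w$ such that $\{w=1\}$ is
dense in $X$. In that case $w=b_\pi$, this function is upper semicontinuous,
$\Bb_\pi=\{w>1\}$, and $w[W]$ is lower semicontinuous for every open set $W$.
\end{prop}
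\begin{proof}
Suppose first that $\pi$ is a branched covering. The set
$Y_0:=Y\setminus\Rr_\pi$ is dense, being the image of a dense set. Choose for
each $y$ a special neighborhood $V$, with notation as in \S\ref{defs}, and
put $w(x_i):=b_i$. If $y\in Y_0$, counting over $y$ itself gives $b_i=1$, so
$\{w=1\}$ is dense.

Let $W\subset X$ be open. As $\pi^{-1}(V)\to V$ is a closed map,
$$
V_W:=V\setminus\bigcup_{x_i\in W}\pi(U_i\setminus W)
$$
is an open neighborhood of $y$. Over it, $W$ contains each $U_i$ with
$x_i\in W$. Hence
\begin{equation}\label{ineq}
\#(W\cap\pi^{-1}(z))\geq w[W](y)\quad\text{for all $z\in Y_0$ near $y$,}
\end{equation}
with equality if $W=X$. Now let $y'\in V$ and apply \eqref{ineq} at $y'$ to
the sets $U_1,\ldots,U_r$ and $X$, using one point $z\in Y_0\cap V$ near
$y'$. We get $b_i\geq w[U_i](y')$ and
$\sum_ib_i=w[X](y')=\sum_iw[U_i](y')$. Therefore $w[U_i]=b_i$ on $V$. It
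follows that $w[X]$ is constant on $V$ and that $w[W]\geq w[W](y)$ on $V_W$
for each open set $W$. In particular, $w$ is a weight.

Conversely, let $w$ be any weight such that $\{w=1\}$ is dense. Let
$\pi^{-1}(y)=\{x_1,\ldots,x_r\}$ and let $W_i$ be a neighborhood of $x_i$. We
claim: \emph{$y$ has a distinguished neighborhood $V$ whose pieces satisfy}
\begin{equation}\label{local}
U_i\subset W_i\quad\text{and}\quad w[U_i]=w(x_i)\ \text{ on }V.
\end{equation}
As $\pi$ is separated, we may assume that the $W_i$ are disjoint members of
the basis. On some open neighborhood $V$ of $y$ we have $w[W_i]\geq w(x_i)$
and $w[X]=\sum_iw(x_i)$. This forces $w[W_i]=w(x_i)$ on $V$ and
$\pi^{-1}(V)\subset\bigcup_iW_i$, so the sets $U_i:=W_i\cap\pi^{-1}(V)$ prove
the claim.

As $V\subset\pi(W_i)$, the map $\pi$ is open. If $C\subset X$ is closed and
$y\notin\pi(C)$, the choice $W_i=X\setminus C$ gives
$V\cap\pi(C)=\varnothing$, so $\pi$ is closed. As $w\leq w(x_i)$ on $U_i$,
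the function $w$ is upper semicontinuous.

We check next: \emph{$Y_1:=Y\setminus\pi(\{w>1\})$ is dense}. Let
$O\neq\varnothing$ be an open set on which $w[X]$ is constant. Pick $y\in O$
with the largest fiber and take $V\subset O$ as in \eqref{local}. By
maximality each $U_i$ maps bijectively onto $V$, so $w$ is constant on $U_i$.
This constant is $1$ by density, so $y\in Y_1$.

Finally, consider \eqref{local} for an arbitrary $y$. If $w(x_i)=1$, then
$\pi$ is injective on $U_i$. If $w(x_i)>1$, the arbitrary neighborhood $W_i$
has several points over each point of $V\cap Y_1$. Thus, $\Bb_\pi=\{w>1\}$.
Consequently, $X\setminus\pi^{-1}(\Rr_\pi)=\pi^{-1}(Y_1)$, which is dense
because $\pi$ is open, and by \eqref{local} $V$ is special with $b_i=w(x_i)$.
Any other special neighborhood of $y$ gives the same numbers: take its pieces
as the $W_i$ and count over a point of $V\cap Y_1$. Hence $\pi$ is a branched
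covering and $w=b_\pi$, as required.
\end{proof}

In particular, a branched covering is $d$-branched if and only if
$b_\pi[X]=d$ everywhere.

\begin{cor}[Restriction]\label{restr}
Let $\pi:X\to Y$ be a branched covering, let $Z\subset Y$ be dense and let
$T:=\pi^{-1}(Z)$. Then $\pi|_T:T\to Z$ is a branched covering with
ramification index $b_\pi|_T$.
\end{cor}
\begin{proof}
The function $b_\pi|_T$ is a weight for $\pi|_T$. As $\pi$ is open, $T$ is
dense in $X$. Hence the dense open set $\{b_\pi=1\}$ has dense trace on $T$.
\end{proof}

\section{Branched coverings and semialgebraic functions}\label{s3}

\subsection{Separation of prime ideals}
Write $f^+:=\max\{f,0\}$. We will use twice that if $f\in\Sd(M)$ and $g$ is a
bounded semialgebraic function on $D(f)$, then $fg$, extended by zero,
belongs to $\Sd(M)$. The next fact is standard (compare \cite[Lem.3.7]{bfg}).

\begin{lem}[Separation]\label{sep}
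Two prime ideals $\gtp,\gtp'\in\Specd(M)$, neither of which contains the
other, have disjoint neighborhoods.
\end{lem}
\begin{proof}
If $u,v\in\Sd(M)$ and $0\leq u\leq v$, then $v$ divides $u^2$, the quotient
being $u\cdot(u/v)$ extended by zero outside $D(u)$. So a prime ideal that
contains $v$ contains $u$. Pick $f\in\gtp'\setminus\gtp$ and
$g\in\gtp\setminus\gtp'$, and put $h:=(f^2-g^2)^+$ and $h':=(g^2-f^2)^+$. As
$f^2\leq h+g^2$, we have $h\notin\gtp$, and likewise $h'\notin\gtp'$. As
$hh'=0$, the sets $\Dd(h)$ and $\Dd(h')$ are disjoint.
\end{proof}

\subsection{Ordered values}
In the rest of this section $\pi:M\to N$ is a semialgebraic $d$-branched
covering, $A:=\Sd(N)$ and $B:=\Sd(M)$.

\begin{lem}\label{ord}
The ordered values $f_1,\ldots,f_d$ of each $f\in B$ belong to $A$.
\end{lem}
\begin{proof}
For each $c\in\R$ the sets
$$
\{f_j<c\}=\big\{b_\pi[\{f<c\}]\geq j\big\}\quad\text{and}\quad
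\{f_j>c\}=\big\{b_\pi[\{f>c\}]\geq d-j+1\big\}
$$
are open by Proposition \ref{crit}, so $f_j$ is continuous. The dense set
$N\setminus\Rr_\pi$ consists of the points with $d$ preimages. Over it, the
graph of $f_j$ is the set of pairs $(y,f(x_j))$, where $x_1,\ldots,x_d$ are
distinct points of $\pi^{-1}(y)$ and $f(x_1)\leq\cdots\leq f(x_d)$. This set
is semialgebraic, and so is its closure in $N\times\R$, which is the graph of
$f_j$. If $f$ is bounded, so is $f_j$.
\end{proof}

Choose maps $s_1,\ldots,s_d:N\to M$ such that $s_1(y),\ldots,s_d(y)$ lists
the fiber of $y$, each point $x$ appearing $b_\pi(x)$ times. We require
neither continuity nor a semialgebraic graph. The key observation is that,
modulo any prime ideal, these maps act as if they were semialgebraic sections.

\begin{lem}[Splitting]\label{split}
Let $\gtq$ be a prime ideal of $A$.
\begin{itemize}
\item[(i)] There are homomorphisms of $A$-algebras
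$\tau_1,\ldots,\tau_d:B\to A/\gtq$ such that, for each $f\in B$, the list
$\tau_1(f),\ldots,\tau_d(f)$ is a permutation of $f_1+\gtq,\ldots,f_d+\gtq$.
\item[(ii)] For any such $\tau_1,\ldots,\tau_d$, the prime ideals of $B$
lying over $\gtq$ are exactly the kernels $\ker(\tau_i)$, and none of them
strictly contains another.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $R\supset A$ be the ring of all functions $N\to\R$. The maps
$f\mapsto f\circ s_i$ are homomorphisms of $A$-algebras $B\to R$, and
\begin{equation}\label{char}
\prod_{i=1}^d({\tt t}-f\circ s_i)=\prod_{j=1}^d({\tt t}-f_j)
\quad\text{in }R[{\tt t}].
\end{equation}
The multiplicatively closed set $A\setminus\gtq$ does not contain $0$, so it
is disjoint from some prime ideal $\gtP$ of $R$. Then
$\gtq_0:=\gtP\cap A\subset\gtq$. By \eqref{char}, in the domain $R/\gtP$ the
classes of the $f\circ s_i$ are a permutation of the classes of the $f_j$. By
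Lemma \ref{ord} they lie in the subring $A/\gtq_0$. We obtain $d$
homomorphisms $B\to A/\gtq_0$, and we compose them with $A/\gtq_0\to A/\gtq$.

(ii) Each $\gtp_i:=\ker(\tau_i)$ is a prime ideal lying over $\gtq$, and the
natural map $A/\gtq\to B/\gtp_i$ is an isomorphism, whose inverse is induced
by $\tau_i$. Hence no ideal strictly larger than $\gtp_i$ lies over $\gtq$.
Let $\gtp$ be any prime ideal over $\gtq$. If $f\in\bigcap_i\gtp_i$, then all
$f_j\in\gtq$, and the identity $\prod_j(f-f_j\circ\pi)=0$ gives $f\in\gtp$.
Thus, $\gtp$ contains $\bigcap_i\gtp_i$, so it contains some $\gtp_i$, and
then $\gtp=\gtp_i$.
\end{proof}

\subsection{A partition of unity}
The following lemma is needed only to locate the branching locus.

\begin{lem}\label{part}
Let $e\geq0$ be an integer and let $f\in B$ vanish on $\{b_\pi>e\}$. Then $f$
is a finite sum of functions $h\in B$ such that $b_\pi[D(h)]\leq e$ on $N$.
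\end{lem}
\begin{proof}
Let $M\subset\R^m$ and let $\Lambda$ be the family of linear forms
${\tt x}_1+k{\tt x}_2+\cdots+k^{m-1}{\tt x}_m$ for $k=1,\ldots,md$. At most
$m-1$ of them agree at two given distinct points. So for each $x\in M$ some
$\ell\in\Lambda$ distinguishes $x$ from all other points of its fiber.

For $\ell\in\Lambda$ let $\ell_1,\ldots,\ell_d\in\Ss(N)$ be the ordered
values of $\ell|_M$. Put $\ell_0:=\ell_1-1$ and $\ell_j:=\ell_d+1$ for $j>d$,
and define
$$
\rho_{\ell,i}:=(\ell-\ell_i\circ\pi)^+\,(\ell_{i+e+1}\circ\pi-\ell)^+\in\Ss(M)
\qquad(0\leq i<d).
$$
At most $e$ terms of the list $\ell_1(y),\ldots,\ell_d(y)$ lie strictly
between $\ell_i(y)$ and $\ell_{i+e+1}(y)$, so
$b_\pi[D(\rho_{\ell,i})]\leq e$. If $x\in D(f)$ and $\ell$ distinguishes $x$
in its fiber, then $\ell(x)$ occupies exactly the positions
$i+1,\ldots,i+b_\pi(x)$ of the list at $\pi(x)$, for some $i$. As
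$b_\pi(x)\leq e$, we get $\rho_{\ell,i}(x)>0$. Thus,
$\rho:=\sum_{\ell,i}\rho_{\ell,i}$ is positive on $D(f)$. The functions
$f\cdot(\rho_{\ell,i}/\rho)$, extended by zero outside $D(f)$, are the
required summands.
\end{proof}

\section{Proof of Theorem \ref{count}}\label{s4}

\begin{proof}[Proof of Theorem {\rm\ref{count}}]
By Lemmas \ref{split} and \ref{sep}, the continuous map $\Pi$ is surjective,
has finite fibers and is separated. For each $\gtq\in\Specd(N)$ fix
$\tau_1,\ldots,\tau_d$ as in Lemma \ref{split}; if $\gtq=\gtm_y$ with
$y\in N$, take $\tau_i(f):=f(s_i(y))$. Statement (i) holds because each
$\gtp\in\Pi^{-1}(\gtq)$ is the kernel of some $\tau_i$. Define
$$
w(\gtp):=\#\{i:\ \ker(\tau_i)=\gtp\}\geq1.
$$
Then $w$ extends $b_\pi$, so $\{w=1\}$ is dense in $\Specd(M)$. In addition,
$w[\Specd(M)]=d$ and
\begin{equation}\label{key}
w[\Dd(f)](\gtq)=\#\{i:\ \tau_i(f)\neq0\}=\#\{j:\ f_j\notin\gtq\}.
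\end{equation}
Thus, $w[\Dd(f)]$ is the sum of the characteristic functions of the open sets
$\Dd(f_j)$, so it is lower semicontinuous. By Proposition \ref{crit}, $\Pi$
is a $d$-branched covering and $b_\Pi=w$. Statement (ii) is now \eqref{key}.

We prove (iii). The set $\{b_\Pi>e\}$ is closed and contains $\{b_\pi>e\}$.
If $\gtp$ is not in the closure of $\{b_\pi>e\}$, some $f\notin\gtp$ vanishes
on this set. By Lemma \ref{part} there is $h\notin\gtp$ with
$b_\pi[D(h)]\leq e$. At each point of $N$ at most $e$ of the ordered values
$h_1,\ldots,h_d$ are non-zero, so the product of any $e+1$ of them is zero.
Hence at most $e$ of them lie outside the prime ideal $\Pi(\gtp)$, and (ii)
gives $b_\Pi(\gtp)\leq e$, as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
\emph{Consequences of} (i). The locally constant function $b_\pi[M]$ is
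constant on each of the finitely many connected components $N_k$ of $N$.
These are open and semialgebraic, so $\Sd(N)=\prod_k\Sd(N_k)$ and
$\Sd(M)=\prod_k\Sd(\pi^{-1}(N_k))$. The spectral maps split accordingly as
disjoint unions, and we may assume that $\pi$ is a $d$-branched covering.

By Theorem \ref{count}, $\Pi:=\Specd(\pi)$ is a branched covering and
$$
\Bb_\Pi=\{b_\Pi>1\}=\cl_{\Specd(M)}(\Bb_\pi).
$$
By Theorem \ref{count}(i), $\gtp$ is maximal if and only if $\Pi(\gtp)$ is
maximal. Thus, $\Pi^{-1}(\betad(N))=\betad(M)$ and $\betad(\pi)$ is the
restriction of $\Pi$. By Corollary \ref{restr} it is a branched covering with
branching locus $\Bb_\Pi\cap\betad(M)=\cl_{\betad(M)}(\Bb_\pi)$. The formulas
for the ramification sets follow, because a closed continuous map sends the
closure of a set onto the closure of its image.

\smallskip
\emph{Converse implications.} Let now $\Pi:X\to Y$ denote $\Specd(\pi)$ or
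$\betad(\pi)$ and suppose that it is a branched covering. Assume that $\pi$
is closed or that $\Pi=\Spec(\pi)$. By Corollary \ref{restr}, to obtain (i)
it is enough to show: $\Pi^{-1}(N)=M$.

Suppose that $\gtp\in X\setminus M$ and $y:=\Pi(\gtp)\in N$. The set
$F:=\pi^{-1}(y)$ is finite, possibly empty. As $\Pi$ is separated, there are
disjoint open sets $O\ni\gtp$ and $O'\supset F$ in $X$.

If $\pi$ is closed, consider the closed subset $C:=M\setminus O'$ of $M$. It
contains $M\cap O$, so $\gtp\in\cl_X(C)$. Hence $y\in\cl_N(\pi(C))=\pi(C)$,
which contradicts $C\cap F=\varnothing$.

If $\Pi=\Spec(\pi)$, choose for each $x\in F$ a function $g_x$ with
$x\in\Dd(g_x)\subset O'$. Then $g_x\in\gtp$ and $g_x(x)\neq0$. The function
$\|\pi-y\|^2+\sum_{x\in F}g_x^2$ belongs to $\gtp$ and has no zeros. It is
therefore a unit of $\Ss(M)$, which is a contradiction.

\smallskip
\emph{The $\Ss^*$-case for arbitrary $\pi$.} If (ii) or (iii) holds, Lemma
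\ref{ends} below provides a closed semialgebraic map $\pi'$ that induces the
same maps $\Spec^*$ and $\beta^*$ as $\pi$. By the closed case, both are
branched coverings.
\end{proof}

\begin{remark}[Collapsing set]
The second result of Baro, Fernando and Gamboa \cite[Thm.1.2]{bfg} also
follows. Let $\pi$ be a semialgebraic $d$-branched covering and
$\Pi:=\Specd(\pi)$. The points that are alone in their fiber form the set
$\{b_\Pi=d\}$, which is the closure of $\{b_\pi=d\}$ by Theorem
\ref{count}(iii). Let $\mu(f):=\frac1d(f_1+\cdots+f_d)$. We claim:
\emph{$b_\Pi(\gtp)=d$ if and only if $\ker(\mu)\subset\gtp$}.

Say $\gtp=\ker(\tau_1)$ lies over $\gtq$, and note that
$\mu(f)+\gtq=\frac1d\sum_i\tau_i(f)$. Each $\tau_i$ is determined by its
kernel. So if $b_\Pi(\gtp)=d$, then $\mu(f)+\gtq=\tau_1(f)$ for all $f$ and
$\ker(\mu)\subset\gtp$. Conversely, suppose $\ker(\mu)\subset\gtp$ and pick
$f\notin\gtp$ that belongs to all other prime ideals over $\gtq$. As
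$f-\mu(f)\circ\pi\in\ker(\mu)$, we get
$\tau_1(f)=\mu(f)+\gtq=\frac1db_\Pi(\gtp)\tau_1(f)$, so $b_\Pi(\gtp)=d$. The
statements for $\betad(\pi)$ follow by restriction.
\end{remark}

\appendix
\section{Endpoints}\label{app}

An \emph{endpoint} of a semialgebraic set is a point with an open
neighborhood semialgebraically homeomorphic to $[0,1)$, the point
corresponding to $0$. By the monotonicity theorem \cite[Ch.3]{vdd}, a
semialgebraic function on $(0,1)$ is constant or strictly monotone near $0$,
so it has a limit there if it is bounded. Hence removing finitely many
endpoints does not change the ring $\Ss^*$. This was observed by Fernando and
Gamboa \cite{fg3}, who proved that $\Ss^*(M)$ determines $M$ up to its
endpoints. We show that the same phenomenon accounts for all counterexamples
like Example \ref{ex}.

\begin{lem}\label{ends}
Let $\pi:M\to N$ be a semialgebraic map such that $\Spec^*(\pi)$ or
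$\beta^*(\pi)$ has finite fibers. Then, up to a semialgebraic homeomorphism,
$M$ is obtained by removing finitely many endpoints from a semialgebraic set
$M'$, and $\pi$ extends to a closed semialgebraic map $\pi':M'\to N$. In
particular, $\Ss^*(M')\cong\Ss^*(M)$ as $\Ss^*(N)$-algebras.
\end{lem}
\begin{proof}
Replace $M$ by a bounded copy and then by the graph of $\pi$. Thus, we may
assume that $M\subset K\times N$, where $K$ is a compact ball, and that $\pi$
is the projection. Let $E:=\cl_{K\times N}(M)\setminus M$ and pick $a\in E$,
lying over $y\in N$. By the local conic structure theorem
\cite[Thm.9.3.6]{bcr} applied to $M\cup\{a\}$, there are $\veps>0$, a bounded
semialgebraic set $L$ and a semialgebraic homeomorphism
$$
\theta:L\times(0,\veps]\to\{x\in M:\ \|x-a\|\leq\veps\}
\quad\text{with}\quad\|\theta(l,t)-a\|=t.
$$
Define a bounded semialgebraic map $u_a$ on $M$ by
$u_a(\theta(l,t)):=(\veps-t)l$, and $u_a:=0$ elsewhere. For each $l\in L$ the
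kernel of the homomorphism
$$
\Ss^*(M)\to\R,\quad f\mapsto\lim_{t\to0}f(\theta(l,t))
$$
is a maximal ideal lying over $\gtm_y$. These ideals are distinct, because
$u_a$ has limit $\veps l$ along the arc $\theta(l,\cdot)$. Hence $L$ is
finite, that is, near $a$ the set $M$ is a finite union of disjoint arcs that
tend to $a$. In particular, $a$ is isolated in $E$. So the semialgebraic set
$E$ is finite.

The map $u:=(u_a)_{a\in E}$ takes values in a compact ball $K'$. Identify $M$
with the graph of $u$ and let $M'$ be its closure in $K\times N\times K'$.
The projection $\pi':M'\to N$ is closed, because $K\times K'$ is compact. The
points of $M'\setminus M$ are the limits of the finitely many arcs above.
Distinct arcs now have distinct limits, so each of these points is an
endpoint of $M'$.
\end{proof}

\begin{cor}
Let $N$ be a semialgebraic set. Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)}
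of Theorem {\rm\ref{main}} are equivalent for all semialgebraic maps into $N$
if and only if $N$ has no endpoints.
\end{cor}
\begin{proof}
If $y$ is an endpoint of $N$, the inclusion $N\setminus\{y\}\hookrightarrow N$
satisfies (iii) but not (i), as in Example \ref{ex}. Conversely, suppose that
$\pi:M\to N$ satisfies (ii) or (iii) but not (i). By Theorem \ref{main} and
the identification of $\beta(\pi)$ with $\beta^*(\pi)$, the map $\beta^*(\pi)$
is a branched covering. Hence so is the closed map $\pi'$ of Lemma
\ref{ends}, and therefore $M'\neq M$. Pick $p\in M'\setminus M$. As $\pi'$ has
finite fibers, by the monotonicity theorem it is injective on a neighborhood
$[0,\delta)$ of the endpoint $p$. Being open, $\pi'$ maps this neighborhood
homeomorphically onto an open subset of $N$. Thus, $\pi'(p)$ is an endpoint of
$N$.
\end{proof}

\end{document}
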